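\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{array}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\var}{\operatorname{var}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{An elementary classification of varieties \\ with at most linear central codimension growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cota, Ioppolo and Vieira recently described the associative algebras in characteristic zero whose central codimensions are linearly bounded, by means of six generating algebras and seven excluded ones. We give a short proof of their theorem. One lemma turns the exclusion of any of these algebras into a relation among the Peirce components of an arbitrary idempotent, and these relations reduce each evaluation of a multilinear polynomial to a few sums of its coefficients. The proof needs no representability theorem, no earlier classification of varieties and no basis of identities. Apart from textbook algebra, it uses only the Nagata--Higman theorem.
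\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an associative algebra over a field $F$ of characteristic zero. Its codimension $c_n(A)$ counts the multilinear polynomials of degree $n$ that are independent as functions on $A$. For a PI-algebra this sequence is exponentially bounded~\cite{RG}, and the varieties in which it grows slowly can be listed. Giambruno and La Mattina~\cite{GLa} did so for linear growth. Jorge and Vieira~\cite{JV} found the minimal varieties of quadratic growth, and Cota, Matos and Quintino~\cite{CMQ} completed the quadratic case.

The central codimensions $c_n^z(A)$, introduced by Regev~\cite{Regev16} and studied by Giambruno and Zaicev~\cite{GZ19}, count the same polynomials modulo those with central values. The main theorem of Cota, Ioppolo and Vieira~\cite[Theorem~5.4]{CIV} gives two characterizations of the condition $c_n^z(A)=\mathcal O(n)$. The first is that $A$ has the identities of a direct sum of a nilpotent algebra and some of six explicit algebras. The second is that $\var(A)$ contains none of seven other algebras.

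The proof in~\cite{CIV} begins with the reduction, based on Kemer's theory, to finite-dimensional algebras $F+J$ with radical $J$; see \cite{Kemer,GZ01}. These are split into quotients according to which products in $J$ vanish. The quotients are then identified through a series of separate exclusion lemmas, La Mattina's classification of the subvarieties of the two varieties of almost polynomial growth~\cite{LaM07}, and bases of identities from~\cite{GLa,JV}.

We prove the whole theorem, restated as Theorem~\ref{main}, without these tools. Let $B$ be the direct sum of those of the six algebras that lie in $\var(A)$. We must show that, under the seven exclusions, every identity of $B$ of large degree holds in $A$. There are two steps. In Section~\ref{sec:idem} we show that a multilinear identity of $B$ vanishes in any algebra of $\var(A)$ as soon as one argument is a multiple of an idempotent. In Section~\ref{sec:main} we create idempotents by making one free generator algebraic. A reader willing to quote Kemer's theorem needs only the first step; see Remark~\ref{rem:kemer}.

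Several ideas come from earlier work. Linking excluded algebras to products of Peirce components is the method of~\cite{GLa,LaM09}. For finite-dimensional algebras $F+J$, most rows of Lemma~\ref{lem:table} can be found there or in~\cite[Lemma~5.2]{CIV}, sometimes under additional hypotheses. Here they all follow from one argument, which requires no finiteness. The comparison of coefficient sums in Proposition~\ref{prop:idem} follows \cite[Lemma~5.3]{CIV}, and our $B$ is analogous to the detector algebra built in \cite[Section~4]{CMQ} when $J^3=0$. Cota and Veiga~\cite{CV} also use Peirce decompositions beyond finite dimension, with an idempotent supplied by Kemer's theorem. Recording the powers of one variable by commuting indeterminates, as in Lemma~\ref{lem:power}, is a classical device, used for instance by Formanek~\cite{Formanek}.

\section{Identities, central polynomials and classical tools}

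All algebras are associative algebras over a field $F$ of characteristic zero, and need not have a unit. We write $F\langle X\rangle$ for the free nonunital algebra, $P_n$ for its space of multilinear polynomials in $x_1,\ldots,x_n$, and $St_n\in P_n$ for the standard polynomial. Commutators are left-normed. The $T$-ideal $\Id(A)$ of identities of $A$ is determined by its multilinear elements. The variety $\var(A)$ consists of the algebras that satisfy these identities, and $A\sim_T A'$ means $\Id(A)=\Id(A')$.

Let $\Id^z(A)$ be the space of polynomials with only central values on $A$, and put
\[
c_n^z(A)=\dim_F P_n/(P_n\cap\Id^z(A)).
\]
Centrality of $f$ amounts to the identity $[f,y]\equiv0$, with $y$ a new variable. Hence $c_n^z(Q)\le c_n^z(A)$ for $Q\in\var(A)$, and $c_n^z(A\oplus A')\le c_n^z(A)+c_n^z(A')$.

An idempotent $e$ of an algebra $R$ gives the Peirce decomposition
\[
R=R_{11}\dotplus R_{10}\dotplus R_{01}\dotplus R_{00},
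\qquad R_{ij}=\{a\in R\mid ea=ia,\ ae=ja\},
\]
a direct sum of vector spaces with $R_{ij}R_{kl}\subseteq\delta_{jk}R_{il}$. The subalgebra $R_{11}$ has unit $e$.

We shall need three classical facts.

\begin{remark}\label{rem:proper}
If a nonzero unital algebra has a nonzero multilinear identity of degree $n$, then it has one of degree at most $n$ that is a linear combination of products of commutators \cite[Section~4.3]{Drensky}.
\end{remark}

\begin{remark}\label{rem:NH}
The Nagata--Higman theorem, first proved by Dubnov and Ivanov, says that an algebra satisfying $x^m\equiv0$ is nilpotent; see \cite{Higman} or \cite[Chapter~8]{Drensky}. Thus for each $m$ there is $d$ such that every monomial of degree at least $d$ is a linear combination of elements $ba^mc$ with $a,b,c\in F\langle X\rangle$.
\end{remark}

\begin{remark}\label{rem:krull}
Let $M$ be a finitely generated module over $\Lambda=F[t_1,\ldots,t_l]$, and let $t\in\Lambda$ and $f\in M$ satisfy $t^sf\neq0$ for all $s$. Then $\Lambda$ has an ideal $\mathfrak a$ of finite codimension such that $t^sf\notin\mathfrak aM$ for all $s$.

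Indeed, by the Nullstellensatz \cite[Theorem~4.19]{Eisenbud}, some maximal ideal $\mathfrak m$ contains the annihilator of $f$ but not $t$, and $\mathfrak m$ has finite codimension. By Krull's intersection theorem \cite[Corollary~5.4]{Eisenbud}, $\bigcap_r\mathfrak m^rM$ is annihilated by an element of $1+\mathfrak m$, so $f\notin\mathfrak m^rM$ for some $r$. Since $t$ is invertible modulo $\mathfrak m^r$, we may take $\mathfrak a=\mathfrak m^r$.
\end{remark}

\section{The model algebras and their central codimension growth}

For a word $\varepsilon=\varepsilon_1\cdots\varepsilon_{k+1}$ in the letters $0$ and $1$, not all zero, let
\[
U_\varepsilon=FE\dotplus J,\qquad E=\operatorname{diag}(\varepsilon_1,\ldots,\varepsilon_{k+1}),
\]
where $J$ consists of the strictly upper triangular matrices of size $k+1$. For $1\le i\le k$, let $u_i$ be the matrix unit $e_{i,i+1}$. In the notation of~\cite{CIV},
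\begin{gather*}
F=U_1,\quad A_1=U_{10},\quad A_1^*=U_{01},\quad A_4=U_{100},\quad A_4^*=U_{001},\quad A_5=U_{010},\quad A_6=U_{101},\\
A_7=U_{1111},\quad A_8=U_{1110},\quad A_8^*=U_{0111},\quad K=U_{1011}.
\end{gather*}
Let $\mathcal G_k$ be the unital Grassmann algebra on anticommuting generators $u_1,\ldots,u_k$. In this case we put $E=1$, and $J$ is the ideal generated by the $u_i$. We call $U_\varepsilon$ and $\mathcal G_k$ \emph{model algebras}. The two lists in the classification are
\[
\mathcal L=\{F,\mathcal G_2,A_1,A_1^*,A_5,A_6\}
\quad\mbox{ and }\quad
\mathcal J=\{\mathcal G_4,A_7,A_4,A_4^*,A_8,A_8^*,K\}.
\]

Rough estimates of their central codimensions will suffice. The count in the first lemma is that of \cite[Lemma~3.6]{CIV}, and the polynomial $g$ occurs among the identities of $A_6$ in~\cite{JV}.

\begin{lemma}\label{lem:upper}
If $Q\in\mathcal L$, then $c_n^z(Q)=\mathcal O(n)$, and $g=[x_1[x_2,x_3]x_4,x_5]$ is an identity of $Q$.
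\end{lemma}

\begin{proof}
In each case $J^2$ is central. Fix a basis of $Q$ consisting of $E$ and a basis of $J$. A polynomial in $P_n$ is central if it vanishes on the $1+n\dim J$ basis substitutions with at most one entry in $J$, and this is a set of $\mathcal O(n)$ linear conditions. Moreover, $[Q,Q]\subseteq[E,J]+J^2$ and $E[E,J]E=0$. Hence $Q[Q,Q]Q\subseteq J^2$, and $g$ vanishes on $Q$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $Q\in\mathcal J$, then $c_n^z(Q)\ge\binom{n-1}{2}$ for all $n\geq3$.
\end{lemma}

\begin{proof}
We may omit $A_4^*$ and $A_8^*$, which are anti-isomorphic to $A_4$ and $A_8$. Consider
\[
f_{ij}=x_1\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots x_n\,[x_i,x_j],\qquad 1\le i<j\le n-1,
\]
where a hat marks an omitted variable. Fix $a<b\le n-1$. Substitute $u_1$ for $x_a$, $u_2$ for $x_b$ and $E$ for the other variables, except that $x_n\mapsto u_3$ when $Q=\mathcal G_4$. Then $f_{ab}$ takes the noncentral value $e_{13}$, or $2u_1u_2u_3$ in $\mathcal G_4$.

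Every other $f_{ij}$ vanishes. This is clear if $Q=\mathcal G_4$, or if neither $a$ nor $b$ lies in $\{i,j\}$. So let $Q=U_\varepsilon$. If only $a$ lies in $\{i,j\}$, then $u_2$ precedes $u_1$ in both monomials, which are therefore zero. If only $b$ does, the value is $\pm u_1E[E,u_2]=\pm\varepsilon_2(\varepsilon_2-\varepsilon_3)e_{13}$, which is zero for $\varepsilon=100,1011,1110,1111$. Thus the $f_{ij}$ are linearly independent modulo $\Id^z(Q)$.
\end{proof}

\section{When an evaluation involves an idempotent}\label{sec:idem}

In this section $A$ is any algebra, $R\in\var(A)$, and $e$ is any idempotent of $R$. We set $C=[R_{11},R_{11}]$.

A model algebra $Q$ is generated by $E,u_1,\ldots,u_k$, and each $u_i$ lies in a Peirce component $Q_{\tau_i}$ with respect to $E$. Here $\tau_i=\varepsilon_i\varepsilon_{i+1}$ for $U_\varepsilon$, and $\tau_i=11$ for $\mathcal G_k$.

\begin{lemma}\label{lem:transfer}
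Let $Q\notin\var(A)$ be a model algebra with $k\ge1$. There is $h\in P_k$ such that $h(u_1,\ldots,u_k)\ne0$ in $Q$, while $h(a_1,\ldots,a_k)=0$ for all $a_i\in R_{\tau_i}$.
\end{lemma}

\begin{proof}
The monomials in $E,u_1,\ldots,u_k$ have three evident properties. A monomial with a repeated $u_i$ is zero. Nonzero monomials involving the same $u_i$ are equal up to sign. A nonzero monomial can be multiplied on the left and on the right by the missing $u_i$ so as to give $\pm u_1\cdots u_k\neq0$.

Some multilinear $f\in\Id(A)$ is nonzero on a tuple of such monomials. After replacing its variables by products of new variables, we may assume that $f$ is nonzero on a tuple of generators. No $u_i$ is repeated in this tuple, and the value is a multiple of a single monomial. Multiplying $f$ by new variables for the missing $u_i$ and renumbering, we obtain a multilinear $f\in\Id(A)$ with $f(u_1,\ldots,u_k,E,\ldots,E)\ne0$.

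Now let $a_i\in R_{\tau_i}$. A factor $e$ next to $a_i$ acts as the scalar $0$ or $1$ prescribed by $\tau_i$. Removing all these factors gives
\[
f(a_1,\ldots,a_k,e,\ldots,e)=h(a_1,\ldots,a_k),
\]
where $h\in P_k$ depends only on $f$ and the $\tau_i$. The left side is zero. The same computation in $Q$ gives $h(u_1,\ldots,u_k)\ne0$.
\end{proof}

\begin{lemma}\label{lem:table}
If an algebra $Q$ in the table does not belong to $\var(A)$, then the relation beside it holds.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l@{\qquad\qquad}c|l}
Q&\text{Relation}&Q&\text{Relation}\\ \hline
A_1&R_{10}=0&A_4&R_{10}R_{00}=0\\
A_1^*&R_{01}=0&A_4^*&R_{00}R_{01}=0\\
A_5&R_{01}R_{10}=0&A_8&CR_{10}=0\\
A_6&R_{10}R_{01}=0&A_8^*&R_{01}C=0\\
\mathcal G_2&C=0&K&[R_{10}R_{01},R_{11}]=0\\
&&A_7&[C,R_{11}]=0\\
&&\mathcal G_4&St_4\equiv0\text{ on }R_{11}
\end{array}
\]
If neither $A_7$ nor $\mathcal G_4$ belongs to $\var(A)$, then also $C^2=0$.
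\end{lemma}

\begin{proof}
Take $h=\sum_\sigma\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(k)}$ from Lemma~\ref{lem:transfer}. For $Q=\mathcal G_k$ we have $\sum_\sigma(\operatorname{sgn}\sigma)\alpha_\sigma\ne0$, so alternating $h$ shows that $St_k\equiv0$ on $R_{11}$. This settles $\mathcal G_2$ and $\mathcal G_4$.

For $Q=U_\varepsilon$ the coefficient of $x_1\cdots x_k$ is nonzero, and we scale it to $1$. Consider the component of the equation $h(a_1,\ldots,a_k)=0$ in $R_{\varepsilon_1\varepsilon_{k+1}}$. If $k=1$, it reads $a_1=0$. If $k=2$, it reads $a_1a_2=0$, because $a_2a_1\in R_{\varepsilon_2\varepsilon_2}$ and the word $\varepsilon$ is not constant. This settles $A_1,A_1^*,A_4,A_4^*,A_5$ and $A_6$.

For $A_8$ it reads $a_1a_2a_3+\alpha a_2a_1a_3=0$. Taking $a_1=a_2=e$ shows that $\alpha=-1$ or $R_{10}=0$, and either gives the relation. The case of $A_8^*$ is symmetric. For $K$ it reads $a_1a_2a_3+\alpha a_3a_1a_2=0$, and taking $a_3=e$ shows likewise that $\alpha=-1$ or $R_{10}R_{01}=0$.

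For $A_7$, the polynomial $h$ is an identity of $R_{11}$ of degree $3$. By Remark~\ref{rem:proper}, $R_{11}$ is commutative or satisfies a nonzero identity $\alpha[x_1,x_2,x_3]+\beta[x_1,x_3,x_2]$. Setting $x_3=x_1$ or $x_2=x_1$, we get $[x,y,x]\equiv0$ in all cases. So $[x_1,x_2,x_3]$ is alternating on $R_{11}$, and the Jacobi identity gives $3[x_1,x_2,x_3]\equiv0$.

Finally, if $[C,R_{11}]=0$, then $0=[a^2,b,c]=2[a,c][a,b]$ for $a,b,c\in R_{11}$. Hence $[x_1,x_2][x_3,x_4]$ is alternating on $R_{11}$, where it therefore equals $\frac16St_4$. This proves the last assertion.
\end{proof}

From now on, $B$ denotes the direct sum of the members of $\mathcal L$ that belong to $\var(A)$, with $B=0$ if there are none. In particular, $\Id(A)\subseteq\Id(B)$.

\begin{proposition}\label{prop:idem}
Suppose that $\var(A)$ contains no member of $\mathcal J$. Let $f\in P_n\cap\Id(B)$ and $a_1,\ldots,a_n\in R$. If some $a_i$ lies in $eR+Re$, then $f(a_1,\ldots,a_n)=0$.
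\end{proposition}

\begin{proof}
The relations in the right half of the table hold, and $C^2=0$. By multilinearity, we may assume that each entry is a nonzero element of a Peirce component, and that not all entries lie in $R_{00}$.

Since $R_{10}R_{00}=R_{00}R_{01}=0$, the component $R_{00}$ annihilates the other three on both sides. So we may assume that no entry lies in $R_{00}$. If $u,u'\in R_{10}$ and $w$ is a possibly empty product, then $uwu'\in R_{10}(R_{10}+R_{00})=0$. So we may assume that at most one entry lies in $R_{10}$ and, symmetrically, at most one in $R_{01}$.

Let $r$ be the product of the entries from $R_{11}$, with $r=e$ if there are none. Since $CR_{10}=R_{01}C=0$, the elements $ru$ and $vr$, for $u\in R_{10}$ and $v\in R_{01}$, do not depend on the order of the factors of $r$.

\smallskip
\noindent\textbf{Case 1.} Exactly one entry lies outside $R_{11}$. By symmetry, let it be $u=a_i\in R_{10}$. As $uR_{11}=0$, the value of $f$ is $\lambda ru$, where $\lambda$ is the sum of the coefficients of the monomials ending in $x_i$. If $A_1\notin\var(A)$, then $u=0$. Otherwise $f\in\Id(A_1)$, and substituting $e_{12}$ for $x_i$ and $E$ for the other variables gives $\lambda=0$.

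\smallskip
\noindent\textbf{Case 2.} There are entries $u=a_i\in R_{10}$ and $v=a_j\in R_{01}$. As $uR_{11}=R_{11}v=0$, a monomial with nonzero value either contains the factor $x_ix_j$, or begins with $x_j$ and ends with $x_i$. Let $\lambda$ and $\mu$ be the sums of the coefficients of these two kinds of monomials. Since $uv$ commutes with $R_{11}$,
\[
f(a_1,\ldots,a_n)=\lambda\,ruv+\mu\,vru .
\]
If $A_6\notin\var(A)$, then $uv=0$. Otherwise the substitution $x_i\mapsto e_{12}$, $x_j\mapsto e_{23}$ in $A_6$, with $E$ elsewhere, gives $\lambda=0$. If $A_5\notin\var(A)$, then $vru=0$. Otherwise the substitution $x_j\mapsto e_{12}$, $x_i\mapsto e_{23}$ in $A_5$, with $E$ elsewhere, gives $\mu=0$.

\smallskip
\noindent\textbf{Case 3.} All entries lie in $R_{11}$. Sort each monomial by adjacent transpositions. Since $C$ is central in $R_{11}$ and $C^2=0$, this gives
\[
f(a_1,\ldots,a_n)=\lambda\,a_1\cdots a_n+\sum_{i<j}\lambda_{ij}\,[a_j,a_i]\prod_{l\ne i,j}a_l ,
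\]
where $\lambda$ is the sum of all coefficients, and $\lambda_{ij}$ is the sum over the monomials in which $x_j$ precedes $x_i$. As $e\ne0$, we have $F\cong Fe\in\var(A)$, so $\lambda=0$. If $\mathcal G_2\notin\var(A)$, then $C=0$. Otherwise the substitution $x_i\mapsto u_1$, $x_j\mapsto u_2$ in $\mathcal G_2$, with $1$ elsewhere, gives $\lambda-2\lambda_{ij}=0$, so $\lambda_{ij}=0$.
\end{proof}

\section{Varieties with linearly bounded central codimensions}\label{sec:main}

In the next two lemmas we assume that $\var(A)$ contains no member of $\mathcal J$. We first treat identities of $B$ of large degree in one variable, and then all those of large degree.

\begin{lemma}\label{lem:power}
For each $k\ge1$ there is $m$ with the following property. If $f(x,y_1,\ldots,y_k)\in\Id(B)$ is linear in each $y_i$ and homogeneous of degree at least $m$ in $x$, then $f\in\Id(A)$.
\end{lemma}

\begin{proof}
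Let $W$ be the relatively free algebra of $\var(A)$ on $x,y_1,\ldots,y_k$. Let $M\subseteq W$ be the span of the monomials that are linear in each $y_i$, and let $I\subseteq M$ consist of the elements represented by identities of $B$. The $2k$ substitutions $y_i\mapsto xy_i$ and $y_i\mapsto y_ix$ commute and preserve $M$ and $I$. They make $M$ a module over $\Lambda=F[t_1,\ldots,t_{2k}]$, generated by the monomials $y_{\sigma(1)}\cdots y_{\sigma(k)}$. Since $\Lambda$ is Noetherian, $I$ is finitely generated. It is enough to show that each $f\in I$ is annihilated by a power of each $t\in\{t_1,\ldots,t_{2k}\}$, for then $I$ is finite-dimensional and so vanishes in large degree.

Suppose that this fails for some $f$ and $t$, and take $\mathfrak a$ from Remark~\ref{rem:krull}. Since $\dim\Lambda/\mathfrak a<\infty$, there is a nonzero $p\in F[\xi]$ with $p(0)=0$ and $p(t_j)\in\mathfrak a$ for all $j$. Write $p=\xi^sq$ with $q(0)\ne0$, and put $R=W/(p(x))\in\var(A)$. Choose a polynomial congruent to $0$ modulo $\xi^s$ and to $1$ modulo $q$. Its value at $x$ is an idempotent $e\in R$ with $x^s=ex^s=x^se$.

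The element $t^sf$ is obtained from $f$ by replacing some $y_i$ with $x^sy_i$ or $y_ix^s$, and in $R$ these lie in $eR+Re$. Proposition~\ref{prop:idem}, applied to the linearizations of the homogeneous components of $f$, shows that $t^sf$ is zero in $R$. Since the ideal $(p(x))$ is homogeneous in the $y_i$, it follows that $t^sf$ is a linear combination of elements $w\,p(x)\,w'\in M$, with $w,w'$ possibly empty monomials. In each of these, $p(x)$ can be moved past powers of $x$ until it is next to some $y_i$. Therefore
\[
t^sf\in\sum_j p(t_j)M\subseteq\mathfrak aM,
\]
contrary to the choice of $\mathfrak a$.
\end{proof}

\begin{lemma}\label{lem:large}
For all sufficiently large $n$, we have $P_n\cap\Id(B)=P_n\cap\Id(A)$.
\end{lemma}

\begin{proof}
Choose $m$ that satisfies Lemma~\ref{lem:power} for all $k\le8$, take $d$ from Remark~\ref{rem:NH}, and let $n\ge\max\{7d,m+4\}$. Let $\Gamma$ be the $T$-ideal generated by $g=[x_1[x_2,x_3]x_4,x_5]$. By Lemma~\ref{lem:upper}, $\Gamma\subseteq\Id(B)$.

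We first show that $P_n\cap\Gamma\subseteq\Id(A)$. This space is spanned by the results of substituting monomials into $g$, $x_6g$, $gx_7$ and $x_6gx_7$. In each such substitution, some variable receives a monomial of degree at least $d$. By Remark~\ref{rem:NH}, the result is a consequence of the polynomial obtained by replacing that variable with $yx^my'$. This polynomial is an identity of $B$, has degree $m$ in $x$, and is linear in its other variables, of which there are at most eight. By Lemma~\ref{lem:power}, it is an identity of $A$.

Next we work modulo $\Gamma$. The elements $a[b,c]a'$ span a central ideal. For $z$ in this ideal and any $b,c$, both $z$ and $zb$ are central, so $zbc=czb=zcb$. Interchanging two adjacent letters of a monomial of $P_n$, neither of them first or last, thus changes it by an element
\[
w\,x_i[x_j,x_k]x_l\,w'=x_i[x_j,x_k]x_l\,ww',
\]
which is symmetric in the $n-4$ letters of $ww'$. Each monomial differs by a linear combination of such elements from its average over all permutations of its $n-2$ inner letters. Consequently, $V=P_n/(P_n\cap\Id(A))$ is spanned by elements that are each symmetric in some $n-4$ variables.

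By Maschke's theorem there is an $S_n$-equivariant projection of $V$ onto the image $V'$ of $P_n\cap\Id(B)$, so $V'$ is also spanned by such elements. By averaging, each of them is represented by some $f\in P_n\cap\Id(B)$ that is symmetric in $n-4$ variables. Setting these variables equal to $x$ gives an identity of $A$, by Lemma~\ref{lem:power} with $k=4$. Its linearization is $(n-4)!\,f$. Hence $V'=0$.
\end{proof}

\begin{theorem}[{Cota, Ioppolo and Vieira \cite[Theorem~5.4]{CIV}}]\label{main}
For an algebra $A$ over a field of characteristic zero, the following are equivalent.
\begin{enumerate}
\item For some $\alpha>0$, we have $c_n^z(A)\le\alpha n$ for all $n\ge1$.
\item $A\sim_T N\oplus\bigoplus_{Q\in\mathcal S}Q$ for a nilpotent algebra $N$ and a possibly empty set $\mathcal S\subseteq\{F,\mathcal G_2,A_1,A_1^*,A_5,A_6\}$.
\item None of $\mathcal G_4,A_7,A_4,A_4^*,A_8,A_8^*,K$ belongs to $\var(A)$.
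\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:upper} gives $(2)\Rightarrow(1)$, since $c_n^z(N)=0$ for large $n$. Lemma~\ref{lem:lower} gives $(1)\Rightarrow(3)$.

Assume (3). Choose $n_0$ such that Lemma~\ref{lem:large} holds for $n\ge n_0$, and consider the nilpotent algebra
\[
N=F\langle X\rangle/\bigl(\Id(A)+F\langle X\rangle^{n_0}\bigr).
\]
Both $B$ and $N$ lie in $\var(A)$. A multilinear identity of $N$ of degree less than $n_0$ is an identity of $A$, and so is a multilinear identity of $B$ of degree at least $n_0$. Therefore $A\sim_T N\oplus B$, which is (2).
\end{proof}

\begin{remark}\label{rem:kemer}
The only purpose of Lemma~\ref{lem:power} and of the proof of Lemma~\ref{lem:large} is to avoid Kemer's theorem that a variety not containing the infinite-dimensional Grassmann algebra is generated by a finite-dimensional algebra $R$; see \cite{Kemer} and \cite[Section~7.1]{GZbook}. That theorem applies here because $\mathcal G_4\notin\var(A)$. If $e$ is an idempotent lifting the unit of the semisimple quotient of $R$, then $R_{00}$ is nilpotent, and Lemma~\ref{lem:large} is immediate from Proposition~\ref{prop:idem}.
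\end{remark}

\end{document}
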